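\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\oY}{\bar{Y}}
\newcommand{\oD}{\bar{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[The Torelli theorem for Looijenga pairs]
{The Torelli theorem for Looijenga pairs by extension from the boundary}
\author{Claude}
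\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global and weak Torelli theorems of Gross,
Hacking and Keel for rational surfaces with an anti-canonical cycle. The
isomorphism is constructed on the cycle and then extended to the surface,
without toric geometry, a classification of pairs, or deformation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. Picard groups of surfaces are written
additively, and a curve often stands for its class. A class is
\emph{effective} if the corresponding line bundle has a nonzero section.

\begin{definition}
A \emph{Looijenga pair} $(Y,D)$ consists of a smooth projective surface $Y$ and
an anti-canonical curve $D\subset Y$ which is connected, nodal and singular. By
adjunction, $D=D_1+\dots+D_n$ is a cycle of smooth rational curves, or a
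rational curve with one node if $n=1$. The data include an orientation of the
cycle and a numbering of the components which follows it.

For two pairs with the same $n$, a \emph{boundary isomorphism} is an
isomorphism $D'\to D$ respecting the numberings and orientations. An
\emph{isomorphism of pairs} is an isomorphism $Y'\to Y$ which restricts to a
boundary isomorphism.
\end{definition}

The surface $Y$ is rational. Indeed, its plurigenera vanish, so it is
birationally ruled by Enriques' theorem. A ruling over a curve of positive genus
would contract $D$, whereas $D$ has degree $2$ on the general fibre. In
particular $\chi(\cO_Y)=1$ and $\Pic(Y)$ is a lattice.

Looijenga \cite{L81} proved a Torelli theorem for negative semi-definite cycles
with $n\le5$. The general statement, conjectured by Friedman, is a theorem of
Gross, Hacking and Keel \cite{GHK}. Our purpose is to give a simpler proof of
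it. We first recall the terms in which it is stated.

\begin{definition}
Let $D^\perp$ and $N'$ be the kernel and cokernel of
\[
d\colon\Pic(Y)\to\ZZ^n,\qquad L\mapsto(L\cdot D_1,\dots,L\cdot D_n).
\]
The orientation identifies the group $\Pic^0(D)$ of line bundles of multidegree
zero with $\Gm$, see Lemma~\ref{cycle}. The \emph{period point} is the
homomorphism
\[
\phi_Y\colon D^\perp\to\Pic^0(D)=\Gm,\qquad L\mapsto L|_D.
\]
\end{definition}

\begin{definition}
Fix a Looijenga pair $(Y,D)$ and an ample class $H$.
\begin{enumerate}
\item $\Delta_Y$ is the set of classes of smooth rational curves of square $-2$
which do not meet $D$. The \emph{Weyl group} $W_Y$ is generated by the
reflections $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ of $\Pic(Y)$, for
$\alpha\in\Delta_Y$.
\item $C^+=\{x\in\Pic(Y)_\RR\mid x^2>0,\ x\cdot H>0\}$.
\item $\tM=\{E\in\Pic(Y)\mid E^2=K_Y\cdot E=-1,\ E\cdot H>0\}$.
\item $C^{++}=C^{++}(Y)=\{x\in C^+\mid x\cdot E\ge0\text{ for all }E\in\tM\}$.
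\end{enumerate}
The choice of $H$ does not matter, by the Hodge index theorem and
Lemma~\ref{nef}(1).
\end{definition}

\begin{theorem}[Torelli theorem, {\cite[Theorem 1.8]{GHK}}]\label{torelli}
Let $(Y,D)$ and $(Y',D')$ be Looijenga pairs, each with $n$ boundary
components. For an isomorphism of lattices $\mu\colon\Pic(Y)\to\Pic(Y')$,
consider the conditions
\begin{enumerate}
\item $\mu([D_i])=[D_i']$ for $1\le i\le n$;
\item $\mu(C^{++}(Y))=C^{++}(Y')$;
\item $\mu(\Delta_Y)=\Delta_{Y'}$;
\item $\phi_{Y'}\circ\mu=\phi_Y$.
\end{enumerate}

{\bf Global Torelli:} Conditions {\rm(1)--(4)} are necessary and sufficient for
the existence of an isomorphism of pairs $f\colon(Y',D')\to(Y,D)$ with
$f^*=\mu$. When they hold, the set of such $f$ is a torsor for $\Hom(N',\Gm)$.

{\bf Weak Torelli:} Conditions {\rm(1), (2), (4)} are necessary and sufficient
for the existence of $g\in W_Y$ such that $\mu\circ g$ is induced by an
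isomorphism of pairs. There is at most one such $g$.
\end{theorem}

\begin{remark}
The proof of global Torelli in \cite{GHK} blows up nodes of $D$ until the pair
has a toric model, and then studies periods and automorphisms of toric pairs.
The proof of weak Torelli there uses roots defined by deformation, Friedman's
characterization of these roots \cite[Theorem 2.14]{F13}, Picard--Lefschetz
monodromy, and the chamber theory of hyperbolic reflection groups. Friedman's
survey gives an account of the theorem in \cite[\S8]{F15}; in \S2 of that survey
the existence of toric models is checked against the list of minimal pairs.

We use none of these results. Our tools are Riemann--Roch, Serre duality,
adjunction, the Hodge index theorem, Castelnuovo's contraction criterion, and
the fact that a smooth projective rational surface without $(-1)$-curves is
$\PP^2$ or a Hirzebruch surface $\FF_e$ \cite[Theorem V.10]{B96}.
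\end{remark}

The proof is organized around the following notion.

\begin{definition}
Suppose $\mu$ satisfies (1). A boundary isomorphism $h\colon D'\to D$ is
\emph{compatible with $\mu$} if
\[
h^*(L|_D)\cong\mu(L)|_{D'}\qquad\text{for all }L\in\Pic(Y).
\]
\end{definition}

Condition (4) says exactly that a compatible $h$ exists, and the compatible $h$
form a torsor for $\Hom(N',\Gm)$. In \S\ref{globalsec} we show that each of them
extends uniquely to an isomorphism inducing $\mu$, provided $\mu$ matches the
effective classes. Two observations keep the argument short. First, a minimal
rational surface is the projective bundle of the direct image of a line bundle
\emph{on $D$}, whatever the shape of $D$ (Lemma~\ref{bundle}). So we may contract
$(-1)$-curves in any order, and we need not know which pair we reach. Second, a
single application of Riemann--Roch shows that $\mu$ matches the effective
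classes as soon as it takes one nef class to an ample class
(Proposition~\ref{oneclass}). For weak Torelli it is then enough to make one
class nef by reflections, which we do in \S\ref{weaksec}.

\medskip

\emph{Attribution}. The plan of blowing down both surfaces and locating the
centres by periods is that of \cite{L81} and \cite{GHK}; see \cite{M07} for
blowups of the plane along a cubic. Lemmas~\ref{cycle} and~\ref{boundary}
repeat elementary computations on $D$ found in \cite[\S2]{GHK} and
\cite[\S1]{F15}, and a compatible $h$ amounts to an equality of marked period
points in the sense of \cite{GHK}. The construction in Lemma~\ref{bundle} is the
classical one of the scroll of a pencil; for a smooth anti-canonical curve on
$\FF_2$ it appears in \cite[\S2]{R13}. Lemma~\ref{RR} extends the argument given
for classes of square $-2$ in \cite[Lemma 2.4]{F13} and \cite[Lemma 3.3]{GHK}.
The invariant nef class in Lemma~\ref{reflection} is Friedman's device
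\cite[Lemma 2.10]{F13}. The deletion and minimization arguments in
\S\ref{weaksec} are standard for reflection groups, cf.\ \cite[Chapter 1]{H90}.
All of these are proved below.

\section{The global Torelli theorem}\label{globalsec}

From now on $(Y,D)$, $(Y',D')$ and $\mu$ are as in Theorem~\ref{torelli}, and
``conditions (1)--(4)'' are the conditions of that theorem. Condition (1)
implies $\mu(K_Y)=K_{Y'}$.

Choose a coordinate $z_i$ on the normalization of each $D_i$ so that, following
the orientation, one enters $D_i$ at $z_i=0$ and leaves it at $z_i=\infty$. Each
$z_i$ is unique up to a scalar. Hence boundary isomorphisms $D'\to D$ exist, and
the boundary automorphisms of $D$ form the torus $\Gm^n$, with $t=(t_i)$ acting
on $D_i$ as multiplication by $t_i$. For a smooth point $q$ of $D$ lying on
$D_i$, put $z(q)=z_i(q)$.

\begin{lemma}\label{cycle}
The multidegree and the formula
$\lambda\big(\cO_D(\sum m_qq)\big)=\prod z(q)^{-m_q}$ define an isomorphism
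$(\deg,\lambda)\colon\Pic(D)\to\ZZ^n\times\Gm$. If $M$ has multidegree $(d_i)$
and $t\in\Gm^n$, then
\begin{equation}\label{action}
\lambda(t^*M)=\lambda(M)\prod_i t_i^{d_i}.
\end{equation}
In particular $\lambda\colon\Pic^0(D)\to\Gm$ is an isomorphism depending only on
the orientation.
\end{lemma}

\begin{proof}
Every line bundle on $D$ comes from a divisor $\sum m_qq$ supported at smooth
points. If the multidegree is zero, the rational functions on $D_i$ with the
prescribed divisor are $c_i\prod_{q\in D_i}(z_i-z(q))^{m_q}$ with $c_i\in\Gm$.
Such a function has value $c_i$ at $\infty$ and $c_i\prod_{q\in D_i}z(q)^{m_q}$
at $0$. The $c_i$ can be chosen so that the values agree at all the nodes if and
only if $\prod_q z(q)^{m_q}=1$. Thus $(\deg,\lambda)$ is well defined and
injective, and it is clearly surjective. Formula \eqref{action} follows from
$t^*\cO_D(q)=\cO_D(t^{-1}q)$.
\end{proof}

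\begin{lemma}\label{boundary}
Assume condition {\rm(1)}. A boundary isomorphism compatible with $\mu$ exists
if and only if condition {\rm(4)} holds. In that case the compatible boundary
isomorphisms form a torsor for $\Hom(N',\Gm)$.
\end{lemma}

\begin{proof}
Identify $D'$ with $D$ by any boundary isomorphism, and consider the
homomorphism
\[
\delta\colon\Pic(Y)\to\Gm,\qquad
\delta(L)=\lambda(\mu(L)|_D)/\lambda(L|_D).
\]
Both $L|_D$ and $\mu(L)|_D$ have multidegree $d(L)$. So by \eqref{action}, an
element $t\in\Gm^n=\Hom(\ZZ^n,\Gm)$ is compatible with $\mu$ if and only if
$t\circ d=\delta$. Since $\Gm$ is divisible, this equation has a solution if and
only if $\delta$ is trivial on $\ker d=D^\perp$, which is condition (4). The
solutions then form a coset of $\Hom(N',\Gm)$.
\end{proof}

Next we recover a minimal surface from its boundary.

\begin{lemma}\label{bundle}
Let $B=\PP^b$ with $b\in\{0,1\}$, and suppose $\pi\colon Y\to B$ and
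$\pi'\colon Y'\to B$ are $\PP^{2-b}$-bundles. Let $F,F'$ be the pullbacks of
$\cO_B(1)$, and let $L,L'$ be line bundles restricting to $\cO(1)$ on the
fibres. Let $h\colon D'\to D$ be an isomorphism with
$h^*(F|_D)\cong F'|_{D'}$ and $h^*(L|_D)\cong L'|_{D'}$. Then $h$ extends to a
unique isomorphism $f\colon Y'\to Y$ with $f^*F\cong F'$ and $f^*L\cong L'$.
\end{lemma}

\begin{proof}
Put $u=\pi|_D$. For a line bundle $M$ on $Y$, the kernel of $M\to M|_D$ is
$M+K_Y$. The group $H^i(Y,F+K_Y)$ is dual to
$H^{2-i}(Y,-F)=H^{2-i}(B,\cO_B(-1))$, which vanishes for $i=0,1$. The bundle
$L+K_Y$ restricts on each fibre to $\cO_{\PP^1}(-1)$ or $\cO_{\PP^2}(-2)$, so
$R^i\pi_*(L+K_Y)=0$ for all $i$. Restriction therefore gives isomorphisms
\begin{equation}\label{restriction}
H^0(Y,F)\xrightarrow{\ \sim\ }H^0(D,F|_D),\qquad
\pi_*L\xrightarrow{\ \sim\ }u_*(L|_D).
\end{equation}
The same holds for $Y'$ and $u'=\pi'|_{D'}$.

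By the first isomorphism, $u$ and $u'$ are given by the complete linear systems
of $F|_D$ and $F'|_{D'}$. After composing $\pi'$ with an automorphism of $B$, we
may thus assume $u'=u\circ h$. Now $Y$ is the bundle $\PP_B(\pi_*L)$ of rank one
quotients of $\pi_*L$, with tautological quotient $L$. By the second
isomorphism,
\[
Y=\PP_B\big(u_*(L|_D)\big),
\]
and the inclusion $D\subset Y$ is the $B$-morphism given by the evaluation map
$u^*u_*(L|_D)\to L|_D$. This description involves only the triple $(D,u,L|_D)$,
which $h$ identifies with $(D',u',L'|_{D'})$. Hence $f$ exists.

For uniqueness, let $a$ be an automorphism of $Y$ which is the identity on $D$
and fixes the classes $F$ and $L$. Isomorphisms $a^*F\cong F$ and $a^*L\cong L$
restrict to scalars on $D$, and we normalize these scalars to be $1$. By
\eqref{restriction}, $a$ acts trivially on $H^0(Y,F)$, so $\pi\circ a=\pi$. By
\eqref{restriction} again, $a$ acts trivially on $\pi_*L$. So $a$ is the
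identity of $\PP_B(\pi_*L)$.
\end{proof}

\begin{proposition}\label{extension}
Suppose $\mu$ satisfies condition {\rm(1)} and restricts to a bijection between
the effective classes of $Y$ and $Y'$. Then each boundary isomorphism $h$
compatible with $\mu$ extends to a unique isomorphism $f\colon Y'\to Y$ with
$f^*=\mu$.
\end{proposition}

\begin{proof}
A $(-1)$-curve $E\subset Y$ is the only effective divisor in its class, so this
class is not a sum of two nonzero effective classes. The same is then true of
the effective class $\mu(E)$, which is therefore the class of an integral curve
$E'$. As $(E')^2=K_{Y'}\cdot E'=-1$, this is a $(-1)$-curve. By symmetry, $\mu$
matches the $(-1)$-curves of $Y$ with those of $Y'$. We argue by induction on the
rank of $\Pic(Y)$.

Suppose there are no $(-1)$-curves. Then $Y$ and $Y'$ are both planes or both
Hirzebruch surfaces. Choose $\pi$, $F$, $L$ on $Y$ as in Lemma~\ref{bundle}. For
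planes, $\mu(L)$ is the effective generator of $\Pic(Y')$. For Hirzebruch
surfaces, $\mu(F)$ is a primitive nef class of square zero. It is therefore the
fibre class of a $\PP^1$-bundle structure on $Y'$, because the nef cone of
$\FF_e$ is spanned by a fibre and a section of square $e$. Also
$\mu(L)\cdot\mu(F)=1$. In both cases Lemma~\ref{bundle} applies with
$F'=\mu(F)$ and $L'=\mu(L)$. Since $F$ and $L$ generate $\Pic(Y)$, we are done.

Otherwise let $E$ and $E'$ be corresponding $(-1)$-curves, and let
$\sigma\colon Y\to\oY$ and $\sigma'\colon Y'\to\oY'$ contract them to points $p$
and $p'$. Put $\oD=\sigma_*D$ and $\oD'=\sigma'_*D'$. By condition (1), $E=D_i$
if and only if $E'=D_i'$. So there are two cases.
\begin{enumerate}
\item[(a)] $E\not\subset D$ and $E'\not\subset D'$. Since $E\cdot D=1$, the curve
$E$ meets $D$ transversely at one smooth point $q$, and $D\to\oD$ is an
isomorphism. Similarly $E'$ meets $D'$ at one point $q'$. Compatibility for the
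class $E$ gives $\cO_{D'}(h^{-1}(q))\cong\cO_{D'}(q')$. Hence $h(q')=q$ by
Lemma~\ref{cycle}.
\item[(b)] $E=D_i$ and $E'=D_i'$. Then $\oD$ and $\oD'$ are the cycles obtained
by collapsing the $i$th components to nodes $p$ and $p'$.
\end{enumerate}
In both cases $(\oY,\oD)$ and $(\oY',\oD')$ are Looijenga pairs, and $h$
descends to a boundary isomorphism $\bar h\colon\oD'\to\oD$ with $\bar h(p')=p$.

Identify $\Pic(\oY)$ with $E^\perp$ and $\Pic(\oY')$ with $(E')^\perp$ by
pullback, and let $\bar\mu$ be the restriction of $\mu$. It matches the
effective classes, since $H^0(Y,\sigma^*M)=H^0(\oY,M)$. It satisfies condition
(1), since $\sigma^*\sigma_*D_j=D_j+(D_j\cdot E)E$. The pullback
$\Pic(\oD')\to\Pic(D')$ is injective, by Lemma~\ref{cycle} applied with the same
coordinates on the components common to both cycles. So $\bar h$ is compatible
with $\bar\mu$. By induction, $\bar h$ extends to a unique isomorphism
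$\bar f\colon\oY'\to\oY$ inducing $\bar\mu$.

As $\bar f(p')=p$, the map $\bar f$ lifts to an isomorphism $f\colon Y'\to Y$.
We have $f^*=\mu$, $f(D')=D$, and $f=h$ on $D'\setminus E'$. In case (a) this set
is dense in $D'$, so $f$ extends $h$. In case (b), $f|_{D'}=h\circ t$ for some
$t\in\Gm^n$ with $t_j=1$ for $j\ne i$. Both $f|_{D'}$ and $h$ pull
$\cO_Y(E)|_D$ back to $\cO_{Y'}(E')|_{D'}$, so $t$ fixes the class of the latter
bundle. That bundle has degree $-1$ on $D_i'$, so $t_i=1$ by \eqref{action}.
Again $f$ extends $h$.

Finally, any extension of $h$ inducing $\mu$ carries $E'$ to $E$. It descends to
an extension of $\bar h$ inducing $\bar\mu$, which must be $\bar f$. So $f$ is
unique.
\end{proof}

It remains to decide when $\mu$ matches the effective classes.

\begin{lemma}\label{RR}
Let $M\in\Pic(Y)$ satisfy $M\cdot(M+K_Y)\ge-2$ and $H^0(D,M|_D)\ne0$. Then $M$
or $-M$ is effective.
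\end{lemma}

\begin{proof}
If $H^0(M)=0$, then $H^0(M|_D)$ injects into $H^1(M+K_Y)$, so the latter is
nonzero. Since $\chi(M+K_Y)=1+\frac12M\cdot(M+K_Y)\ge0$, one of $H^0(M+K_Y)$ and
$H^2(M+K_Y)$ is nonzero. The first is contained in $H^0(M)=0$, and the second is
dual to $H^0(-M)$.
\end{proof}

\begin{proposition}\label{oneclass}
Assume conditions {\rm(1)} and {\rm(4)}, and suppose $\mu(x)$ is ample for some
nef class $x\in\Pic(Y)$. Then $\mu$ is induced by an isomorphism of pairs, and
the isomorphisms of pairs inducing $\mu$ form a torsor for $\Hom(N',\Gm)$.
\end{proposition}

\begin{proof}
The restriction to $D'$ of an isomorphism of pairs inducing $\mu$ is compatible
with $\mu$. So by Lemma~\ref{boundary} and Proposition~\ref{extension}, it
suffices to show that $\mu$ and $\mu^{-1}$ take integral curves to effective
classes. For components of the boundary this is condition (1).

An integral curve $C\not\subset D$ satisfies both hypotheses of Lemma~\ref{RR}:
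the first by adjunction, and the second because its equation restricts to a
nonzero section on $D$. Both hypotheses pass to $\mu(C)$, since $\mu(K_Y)=K_{Y'}$
and a compatible boundary isomorphism exists. Hence $\mu(C)$ or $-\mu(C)$ is
effective. The nonzero class $-\mu(C)$ has degree $-x\cdot C\le0$ with respect to
the ample class $\mu(x)$, so it is $\mu(C)$ that is effective.

In the same way, for an integral curve $C'\not\subset D'$, one of
$\pm\mu^{-1}(C')$ is effective. The sign is $+$, because $x$ is nef and
$x\cdot\mu^{-1}(C')=\mu(x)\cdot C'>0$.
\end{proof}

\begin{lemma}\label{nef}
Let $(Y,D)$ be a Looijenga pair.
\begin{enumerate}
\item If $E^2=K_Y\cdot E=-1$, then $E$ or $K_Y-E$ is effective, and $E\in\tM$ if
and only if $E$ is effective. In particular $C^{++}$ contains the ample classes.
\item A class $x\in C^{++}$ is nef if $x\cdot D_i\ge0$ for all $i$ and
$x\cdot\alpha\ge0$ for all $\alpha\in\Delta_Y$.
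\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\chi(E)=1$, so $E$ or $K_Y-E$ is effective. In the first case
$E\cdot H>0$, and in the second $E\cdot H\le K_Y\cdot H<0$.

(2) Let $C\not\subset D$ be an integral curve. If $C^2\ge0$, then $C$ lies in the
closure of $C^+$, and $x\cdot C\ge0$ by the Hodge index theorem. If $C^2<0$, the
relations $C^2-C\cdot D=2p_a(C)-2$ and $C\cdot D\ge0$ force $p_a(C)=0$ and
$(C^2,C\cdot D)=(-1,1)$ or $(-2,0)$. So $C\in\tM\cup\Delta_Y$, and again
$x\cdot C\ge0$.
\end{proof}

\begin{proof}[Proof of the global Torelli theorem]
The conditions are necessary, since their terms are intrinsic to the pairs.
Conversely, assume them, choose an ample class $H'$ on $Y'$, and put
$x=\mu^{-1}(H')$. Conditions (1), (2) and (3) give, respectively,
$x\cdot D_i>0$ for all $i$, $x\in C^{++}$, and $x\cdot\alpha>0$ for all
$\alpha\in\Delta_Y$. So $x$ is nef by Lemma~\ref{nef}, and
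Proposition~\ref{oneclass} applies.
\end{proof}

\section{The weak Torelli theorem}\label{weaksec}

Fix an ample class $H\in\Pic(Y)$.

\begin{lemma}\label{reflection}
Let $\alpha\in\Delta_Y$ and $s=s_\alpha$.
\begin{enumerate}
\item $s$ fixes each $[D_i]$, and $s(L)|_D\cong L|_D$ for all $L\in\Pic(Y)$.
\item $s(C^{++})=C^{++}$.
\item If $\beta\in W_Y\cdot\Delta_Y$ is effective and $\beta\ne\alpha$, then
$s(\beta)$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the curve $C$ of class $\alpha$ is disjoint from $D$. For
the other parts, put
\[
P=2H+(H\cdot\alpha)\alpha.
\]
This class has degree zero on $C$ and positive degree on every other integral
curve. In particular $P$ is nef and $s(P)=P$.

(2) We have $P^2=2H\cdot P>0$, so $P\in C^+$. Hence the isometry $s$ preserves
the component $C^+$ of $\{x^2>0\}$. If $E\in\tM$, then
$s(E)^2=K_Y\cdot s(E)=-1$ and
\[
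P\cdot(K_Y-s(E))=-P\cdot D-P\cdot E<0.
\]
So $K_Y-s(E)$ is not effective, and $s(E)\in\tM$ by Lemma~\ref{nef}(1). Thus the
involution $s$ permutes $\tM$ and preserves $C^{++}$.

(3) The class $s(\beta)$ has square $-2$, and its restriction to $D$ is trivial
by (1). So one of $\pm s(\beta)$ is effective by Lemma~\ref{RR}. As $\beta^2=-2$
and $\beta\ne\alpha$, an effective divisor of class $\beta$ has a component
other than $C$. Hence $P\cdot s(\beta)=P\cdot\beta>0$, and the sign is $+$.
\end{proof}

\begin{lemma}\label{free}
If $w\in W_Y$ takes effective classes to effective classes, then $w=1$.
\end{lemma}

\begin{proof}
Suppose $w\ne1$, and take a shortest expression $w=s_1\cdots s_k$ with
$s_j=s_{\alpha_j}$ and $\alpha_j\in\Delta_Y$. For $0\le j\le k-1$ put
$v_j=s_{j+1}\cdots s_{k-1}$ and $\beta_j=v_j(\alpha_k)$. Then
$\beta_{k-1}=\alpha_k$ is effective, while $\beta_0=-w(\alpha_k)$ is not. So
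there is $j\ge1$ such that $\beta_j$ is effective and
$\beta_{j-1}=s_j(\beta_j)$ is not. By Lemma~\ref{reflection}(3),
$v_j(\alpha_k)=\alpha_j$, whence $v_js_k=s_jv_j$. This gives the shorter
expression
\[
w=s_1\cdots s_jv_js_k=s_1\cdots s_{j-1}v_j,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the weak Torelli theorem]
By Lemma~\ref{reflection}, the group $W_Y$ preserves the classes $[D_i]$, the
cone $C^{++}$ and the period point. So conditions (1), (2) and (4) are unchanged
when $\mu$ is replaced by $\mu\circ g$ with $g\in W_Y$. In particular they are
necessary.

Conversely, assume them, and choose an ample class $H'\in\Pic(Y')$. The
$W_Y$-orbit of $\mu^{-1}(H')$ lies in $C^{++}$, so $x\cdot H$ is a positive
integer for each $x$ in this orbit. Choose $g\in W_Y$ such that
$x=g^{-1}\mu^{-1}(H')$ minimizes $x\cdot H$. For $\alpha\in\Delta_Y$ we get
\[
0\le s_\alpha(x)\cdot H-x\cdot H=(x\cdot\alpha)(\alpha\cdot H),
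\]
so $x\cdot\alpha\ge0$. Also $x\cdot D_i=H'\cdot D_i'>0$. By Lemma~\ref{nef}, $x$
is nef. Since $(\mu\circ g)(x)=H'$ is ample, Proposition~\ref{oneclass} shows
that $\mu\circ g$ is induced by an isomorphism of pairs.

If $\mu\circ g_1$ and $\mu\circ g_2$ are both induced by isomorphisms, then
$g_1^{-1}g_2$ preserves the effective classes. So $g_1=g_2$ by Lemma~\ref{free}.
\end{proof}

\begin{thebibliography}{GHK15}

\bibitem[B96]{B96}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc.
Student Texts 34, Cambridge University Press, 1996.

\bibitem[F13]{F13}
R.~Friedman, \emph{On the ample cone of a rational surface with an anticanonical
cycle}, Algebra Number Theory \textbf{7} (2013), 1481--1504.

\bibitem[F15]{F15}
R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[GHK15]{GHK}
M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an
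anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291;
arXiv:1211.6367.

\bibitem[H90]{H90}
J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Stud. Adv.
Math. 29, Cambridge University Press, 1990.

\bibitem[L81]{L81}
E.~Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of
Math. (2) \textbf{114} (1981), 267--322.

\bibitem[M07]{M07}
C.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 49--89.

\bibitem[R13]{R13}
E.~Rains, \emph{Generalized Hitchin systems on rational surfaces},
arXiv:1307.4033.

\end{thebibliography}

\end{document}
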